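# Universality classes for the time of the maximum of a confined Brownian particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time $t_{\rm m}$ at which a Brownian particle, at equilibrium in a one-dimensional potential, reaches its maximum in a window of duration $T$. At late times the density $P(t_{\rm m}|T)$ is flat, except near the two edges of the window. Mori, Majumdar and Schehr argued that for potentials growing as $|x|^p$ the edges are described by a single function $G(z)$. Here we classify the edge behaviors for general potentials. Under a mild condition on the left tail, we prove that a nontrivial limit exists on a regularly varying time scale of index $1-\rho<1$ if and only if the equilibrium tail, written in the natural coordinate of the diffusion, is regularly varying with index $-\rho$. The limits form an explicit family $G_\rho(z)$, with $G_1=G$. We obtain a necessary and sufficient condition for convergence to $G$, which proves the predicted universality and shows that a periodic perturbation can destroy it. For the logarithmic potential $V(x)\approx\alpha\ln|x|$, previously an open case, we find $\rho=(\alpha-D)/(\alpha+D)$, where $D$ is the diffusion constant. The edges then have width $\sim T^{2D/(\alpha+D)}$ and a power-law profile.

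## I. Introduction

A central result of extreme value statistics is that the maximum $M$ of many weakly correlated variables has only a few possible limit laws, each with a known domain of attraction [1]. Much less is known about the time $t_{\rm m}$ at which the maximum occurs. For free Brownian motion, $t_{\rm m}$ follows Lévy's arcsine law [2]. For stationary processes, Samorodnitsky and Shen derived general constraints on its density $P(t_{\rm m}|T)$ and showed that, under mixing conditions, it becomes uniform in the bulk of a long window $[0,T]$ [3].

The edges of the window were studied by Mori, Majumdar and Schehr [4,5]. For a particle with diffusion constant $D$ in a potential $V(x)\approx\alpha|x|^p$, they found

$$
P(t_{\rm m}|T)\approx\frac1T\,G\!\left(\frac{t_{\rm m}}{\lambda(T)}\right),\qquad G(z)=\frac12\left[1+\operatorname{erf}(\sqrt z)+\frac{e^{-z}}{\sqrt{\pi z}}\right], \tag{1}
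$$

near $t_{\rm m}=0$, and the mirror image near $t_{\rm m}=T$. The width of the edges is

$$
\lambda(T)=\frac{4D}{\alpha^2p^2}\left(\frac D\alpha\ln T\right)^{-2(p-1)/p}. \tag{2}
$$

These formulae were extracted from exact solutions for $p=1$ and $p=2$. They were extended to all $p>0$ by a heuristic argument, in which $M$ is frozen at its typical value and the potential is linearized around it.

Which potentials lead to Eq. (1), and which other edge functions can occur? In particular, Ref. [5] asks whether Eq. (1) survives in a logarithmic potential, where $M$ grows as a power of $T$ [6]. To the best of our knowledge, these questions have remained open.

In this paper we answer them by proving necessary and sufficient conditions for the existence of an edge function and computing the resulting limits. We rely on several known tools. The joint law of $M$ and $t_{\rm m}$ for a diffusion is due to Csáki, Földes and Salminen [7] (see also [8]). The late-time law of $M$ alone goes back to Newell and Berman [9]. The rescaling of Sturm–Liouville problems that we use is familiar from the theory of Krein strings [10], and the Riccati description of excursions is discussed in [11].

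Section II defines the model and states the results. Section III gives an exact expression for $P(t_{\rm m}|T)$ and some bounds. The classification is proved in Section IV and applied to specific potentials in Section V. We conclude in Section VI. Two technical steps are deferred to the appendices.

## II. Model and summary of the main results

### A. The model

The particle moves on an interval $(x_-,x_+)$, finite or infinite and containing the origin, according to

$$
\frac{dx}{d\tau}=-V'(x)+\sqrt{2D}\,\eta(\tau), \tag{3}
$$

where $\eta$ is a unit Gaussian white noise and $V$ is locally Lipschitz. The initial position is drawn from $P_{\rm st}(x)\propto e^{-V(x)/D}$, which we assume to be normalizable. We use the natural coordinate $y$ and its equilibrium density $m(y)$,

$$
y(x)=\int_0^x\frac{dx'}{D\,P_{\rm st}(x')},\qquad m(y)=D\,P_{\rm st}(x)^2 . \tag{4}
$$

We assume that $y$ ranges over the whole real line, so that the endpoints $x_\pm$ are never reached. This is automatic when they are infinite. In the coordinate $y$ the generator of the process is $m(y)^{-1}\partial_y^2$, and $t_{\rm m}$ is unchanged. For large $y$, the mean time needed to reach $y$ is asymptotically $y$ itself.

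The potential enters our results through the tails

$$
\mu(y)=\int_y^\infty m(a)\,da,\qquad \mu_-(y)=\int_{-\infty}^{-y}m(a)\,da . \tag{5}
$$

A positive measurable function $f$ is *regularly varying* with index $\theta$ if $f(cT)/f(T)\to c^\theta$ as $T\to\infty$, for all $c>0$. It is *slowly varying* if $\theta=0$. An example of index $\theta$ is $T^\theta(\ln T)^b$.

To control trajectories that stay far to the left during the whole window, we use the following condition, for $\rho>0$:

**$(L_\rho)$** Either $V$ is even, or $\mu_-(y)=O(y^{-\kappa})$ for some $\kappa>\rho/(1+\rho)$.

### B. The edge functions

For $\rho>0$ we define

$$
G_\rho(z)=\int_0^\infty dq\;e^{-q}\,g_\rho\!\left(z\,q^{1-\rho}\right). \tag{6}
$$

With $\nu=1/|1-\rho|$, the function $g_\rho$ reads

$$
g_\rho(z)=\begin{cases}
\displaystyle 1+\frac1\nu\sum_{i\ge1}e^{-j_{\nu,i}^2z/\nu^2} & \text{for }\rho<1,\\[3mm]
G(z)&\text{for }\rho=1,\\[2mm]
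\displaystyle 1+\frac{2}{\pi^2\nu}\int_0^\infty\frac{dk}{k}\,\frac{e^{-k^2z/\nu^2}}{J_\nu(k)^2+Y_\nu(k)^2}&\text{for }\rho>1,
\end{cases} \tag{7}
$$

where $J_\nu,Y_\nu$ are Bessel functions and $j_{\nu,i}$ is the $i$-th positive zero of $J_\nu$. Each $G_\rho$ decreases strictly from $\infty$ to $1$, and no two of them are related by a rescaling of $z$. While $G_1=G$ approaches $1$ exponentially, for large $z$ the others behave as

$$
G_\rho(z)-1\sim z^{-\nu}\times\begin{cases}\Gamma(\nu)\,\nu^{2\nu}\sum_i j_{\nu,i}^{-2\nu}&\text{for }\rho<1,\\[1mm] (\nu/2)^{2\nu}/\Gamma(\nu+1)&\text{for }\rho>1.\end{cases} \tag{8}
$$

### C. Universality classes

**Result 1.** *Let $\rho>0$, assume $(L_\rho)$, and let $\lambda(T)$ be regularly varying with index $1-\rho$. Set*

$$
\Lambda(T)=4\rho\,T\mu(T). \tag{9}
$$

*The limit $F(z)=\lim_{T\to\infty}TP(\lambda(T)z|T)$ exists and is finite for all $z>0$ if and only if $\Lambda(T)/\lambda(T)$ tends to a constant $A\in[0,\infty)$. In that case $F(z)=G_\rho(z/A)$, with $F\equiv1$ if $A=0$.*

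*Moreover, if $\mu$ is regularly varying with index $-\rho$, then for every $\epsilon>0$*

$$
\sup_{\epsilon\Lambda\le t_{\rm m}\le T-\epsilon\Lambda}\left|\,TP(t_{\rm m}|T)-G_\rho\!\left(\frac{\min(t_{\rm m},T-t_{\rm m})}{\Lambda(T)}\right)\right|\;\xrightarrow[T\to\infty]{}\;0 . \tag{10}
$$

Equation (10) covers the bulk and both edges. For the function $G$, regular variation of the width need not be assumed.

**Result 2.** *Assume $(L_1)$. Consider measurable widths with $\lambda(T)=o(T)$ and $\lambda(T)\ge T^{-n_0}$ at large $T$, for some $n_0\ge0$. There is such a width for which $TP(\lambda(T)z|T)\to G(z)$ for all $z>0$ if and only if $y\mu(y)$ is slowly varying. In that case $\lambda(T)\sim4T\mu(T)$.*

The consequences for some even potentials are listed below, with $\beta=\alpha/D>1$ in the two logarithmic cases.

| Behavior at the right end | $\rho$ | Width of the edges |
|---|---|---|
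| $V=\alpha\ln x+\text{const}+o(1)$ | $\frac{\beta-1}{\beta+1}$ | $\propto T^{2/(\beta+1)}$ |
| $V'\sim\alpha p\,x^{p-1}$, $p>0$ | $1$ | Eq. (2) |
| $V=-\alpha\ln(x_+-x)+\text{const}+o(1)$ | $\frac{\beta+1}{\beta-1}$ | $\propto T^{-2/(\beta-1)}$ |
| $V=\alpha x+{}$nonconstant periodic term | none | Eq. (1) fails |

## III. The time of the maximum for finite $T$

### A. Exact expression

Let $H_y$ be the first-passage time to the level $y$, and let $Q^y(a,t)$ be the probability that $H_y>t$, starting from $a<y$. We define

$$
S(y,t)=\int_{-\infty}^y da\;m(a)\,Q^y(a,t),\qquad N(y,t)=-\partial_tS(y,t). \tag{11}
$$

Thus $S(y,t)$ is the probability that the stationary process stays below $y$ up to time $t$. The generator with absorption at $y$ is self-adjoint in $L^2(m)$. By the spectral theorem, $N(y,t)$ is completely monotone in $t$, i.e., a positive superposition of decaying exponentials.

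Let $\psi_s$ be the positive increasing solution of $\psi_s''=s\,m\,\psi_s$. It is convex and satisfies [12]

$$
\langle e^{-sH_y}\rangle_a=\frac{\psi_s(a)}{\psi_s(y)},\qquad \psi_s'(y)=s\int_{-\infty}^ym(a)\psi_s(a)\,da . \tag{12}
$$

Consequently $W=\psi_s'/\psi_s$ obeys

$$
W(y,s)=s\int_0^\infty dt\,e^{-st}N(y,t),\qquad \partial_yW=s\,m-W^2 . \tag{13}
$$

We now use the path decomposition of Ref. [7], in the form given in Proposition 5.6 of Ref. [8]. Starting from $a$, the joint density of the maximum $y$, its time $t_{\rm m}$ and the final position $b$ is

$$
\partial_tQ^y(a,t_{\rm m})\;\partial_tQ^y(b,T-t_{\rm m})\;m(b),\qquad a,b<y .
$$

Averaging over $a$ and integrating over $b$ gives the joint density $N(y,t_{\rm m})N(y,T-t_{\rm m})$. Hence

$$
P(t_{\rm m}|T)=\Phi(t_{\rm m},T-t_{\rm m}),\qquad \Phi(t_1,t_2)=\int_{-\infty}^\infty dy\,N(y,t_1)N(y,t_2). \tag{14}
$$

The function $\Phi$ is the double Laplace transform of a positive measure, and is therefore log-convex. Thus, for any potential, $P(t_{\rm m}|T)$ is convex, symmetric about $T/2$, and nonincreasing on $(0,T/2]$.

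### B. Bounds

From Eq. (12) and the monotonicity and convexity of $\psi_s$, for any $h>0$,

$$
W(y,s)\le s\int_{-\infty}^ym\le s,\qquad W(y,s)\le\frac1h+s\int_{y-h}^ym . \tag{15}
$$

For the second bound, write $\psi_s'(y)=\psi_s'(y-h)+s\int_{y-h}^ym\psi_s$ and use $\psi_s'(y-h)\le\psi_s(y)/h$. These bounds show that $W\to0$ as $y\to\pm\infty$. Integrating the Riccati equation (13), we get

$$
\int_\ell^\infty W^2\,dy=W(\ell,s)+s\mu(\ell),\qquad\int_{-\infty}^\infty W^2\,dy=s . \tag{16}
$$

The second identity has a simple by-product. For $V=x^2/2$ and $D=1$ one has $\psi_s=e^{x^2/4}D_{-s}(-x)$, where $D_p$ is the parabolic cylinder function. Equation (16) then becomes

$$
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty dx\,e^{-x^2/2}\left[\frac{D_{-1-s}(-x)}{D_{-s}(-x)}\right]^2=\frac1s ,
$$

an identity that was checked numerically but left unproved in Ref. [5].

Since $N$ decreases with $t$, Eq. (13) gives $W(y,1/t)\ge(1-e^{-1})N(y,t)$. Together with Eqs. (15) and (16), this yields, for $\ell>0$,

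$$
N(y,t)\le2W(y,1/t),\qquad\int_\ell^\infty N(y,t)^2dy\le8\left[\frac1\ell+\frac{\mu(\ell/2)}t\right]. \tag{17}
$$

Next, integrate the joint density $N(y,t')N(y,t-t')\ge N(y,t)^2$ over $0<t'<t$ and $y<\ell$. This gives

$$
\int_{-\infty}^\ell N(y,t)^2dy\le\frac{S(\ell,t)}t,\qquad\int_{-\infty}^\infty N(y,t)^2dy\le\frac1t . \tag{18}
$$

Finally, the backward equation $\partial_a^2Q^y=m\,\partial_tQ^y\le0$ shows that $Q^y$ is concave in $a$. Being bounded, it has zero slope at $-\infty$, so that $N(y,t)=-\partial_aQ^y(a,t)|_{a=y}$. As $Q^y(y,t)=0$, concavity implies

$$
N(y,t)\ge\frac{Q^y(a,t)}{y-a}\qquad\text{for all }a<y . \tag{19}
$$

## IV. Universality at late times

In the edge regime, Eq. (14) involves a long segment of duration of order $T$ and a short one of duration of order $\lambda=\lambda(T)=o(T)$. We treat them in turn at levels $y=Tv$, with $v>0$ fixed.

We use a standard form of the continuity theorem [13]. If the Laplace transforms of completely monotone functions $f_n$ converge for all $s>0$, then $f_n$ converges locally uniformly on $(0,\infty)$ to a completely monotone $f$. The limiting transform is that of $f$ plus a constant, which represents a possible atom at the origin.

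### A. The long segment

Take $\psi=\psi_{s/T}$ with $\psi(0)=1$. The bound $W\le s/T$ shows that $\psi(a)\to1$ for fixed $a$, and that $\psi\le e^{sv}$ on $(-\infty,Tv]$. By dominated convergence in Eq. (12), $T\psi'(Tv)\to s$, with $T\psi'(Tv)\le se^{sv}$. Hence $\psi(Tv)\to1+sv$ and $TW(Tv,s/T)\to s/(1+sv)$.

Inverting the transforms, we obtain for any potential

$$
Q^{Tv}(0,cT)\to e^{-c/v},\qquad TN(Tv,cT)\to\frac{e^{-c/v}}v , \tag{20}
$$

locally uniformly in $c>0$.

### B. The short segment

Introduce the rescaled equilibrium measure on $(0,\infty)$,

$$
\sigma_T(dv)=\frac{T^2}{\lambda}\,m(Tv)\,dv,\qquad\sigma_T\big((v,\infty)\big)=\frac{T\mu(Tv)}\lambda . \tag{21}
$$

Suppose that, along a sequence $T\to\infty$, $\sigma_T$ converges vaguely to a locally finite measure $\sigma$. Here "vaguely" means against continuous functions with compact support in $(0,\infty)$.

The function $\chi_T(v)=\psi_{s/\lambda}(Tv)/\psi_{s/\lambda}(T)$ is convex and satisfies $\chi_T''=s\chi_T\sigma_T$ and $\chi_T(1)=1$. By Eq. (15), its logarithmic derivative is bounded on compact subsets of $(0,\infty)$, uniformly in $T$. Every subsequence therefore has a further subsequence converging locally uniformly to a positive convex solution of

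$$
\chi''=s\,\chi\,\sigma,\qquad\chi(1)=1 . \tag{22}
$$

We now identify the boundary condition at $v=0$. By Eq. (13), $W(0,s)$ increases with $s$ and $W(0,s)/s$ decreases, so that $W(0,s)\ge W(0,1)\min(s,1)$. Since $\lambda=o(T)$, convexity gives

$$
1/\chi_T(0)\ge1+TW(0,s/\lambda)\to\infty .
$$

Convexity also gives $\chi_T(v)\le\chi_T(0)+v$ on $[0,1]$. Hence $\chi(0^+)=0$.

This condition determines $\chi$. Indeed, two positive convex solutions vanishing at $0^+$ have bounded derivatives there, so their constant Wronskian is zero. Thus $\chi_T\to\chi$ along the whole sequence. By convexity, $\chi_T'(v)\to\chi'(v)$ whenever $v$ is not an atom of $\sigma$.

Set $w(v,s)=\chi'(v)/\chi(v)$. For such $v$ we have $TW(Tv,s/\lambda)\to w(v,s)$, and therefore

$$
TN(Tv,\lambda z)\to n(v,z),\qquad w(v,s)=s\int_0^\infty dz\,e^{-sz}\,n(v,z). \tag{23}
$$

There is no atom at $z=0$, because Eq. (15) gives $w(v,s)\le1/h+s\,\sigma([v-h,v])$, and hence $w/s\to0$ as $s\to\infty$. Note that $w$ determines $\sigma$ through

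$$
s\,\sigma(dv)=dw+w^2dv . \tag{24}
$$

### C. Combining the two segments

Assume now that $\lambda$ is regularly varying with index $1-\rho<1$, that $(L_\rho)$ holds, and that

$$
\mu(y)=O\big(\lambda(y)/y\big). \tag{25}
$$

By Eq. (14),

$$
TP(\lambda z|cT)=\int dv\;\big[TN(Tv,\lambda z)\big]\big[TN(Tv,cT-\lambda z)\big].
$$

On $\delta\le v\le1/\delta$, both factors are bounded uniformly in $T$, by Eqs. (15), (17) and (25). They converge for almost every $v$, by Eqs. (20) and (23). In Appendix A we show that the remaining values of $v$ give a contribution that vanishes when $T\to\infty$ and then $\delta\to0$.

Thus, along any sequence on which $\sigma_T\to\sigma$, and for all $z,c>0$,

$$
TP\big(\lambda(T)z\,\big|\,cT\big)\to\int_0^\infty\frac{dv}v\,e^{-c/v}\,n(v,z)<\infty . \tag{26}
$$

### D. Sufficient condition and scaling functions

Suppose that $\Lambda/\lambda\to A<\infty$. Then Eq. (25) holds, and Eq. (21) gives

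$$
\sigma_T\to\sigma(dv)=\frac A4\,v^{-1-\rho}\,dv . \tag{27}
$$

If $A=0$, then $\chi=v$ and $n=1/v$, so that Eq. (26) with $c=1$ gives $F=1$. If $A>0$, the constant only rescales $s\to As$, i.e., $z\to z/A$. We may therefore set $A=1$.

With $\xi=\nu\sqrt s\,v^{(1-\rho)/2}$, the solution of Eq. (22) that vanishes at the origin is, up to normalization,

$$
\chi=\sqrt v\,I_\nu(\xi)\ \ (\rho<1),\qquad\chi=v^{(1+\sqrt{1+s})/2}\ \ (\rho=1),\qquad\chi=\sqrt v\,K_\nu(\xi)\ \ (\rho>1).
$$

The recurrence relations for the modified Bessel functions give, respectively,

$$
vw=1+\frac{\xi I_{\nu+1}(\xi)}{2\nu I_\nu(\xi)},\qquad vw=\frac{1+\sqrt{1+s}}2,\qquad vw=1+\frac{\xi K_{\nu-1}(\xi)}{2\nu K_\nu(\xi)} . \tag{28}
$$

For $\rho=1$, $vw/s$ is the Laplace transform of $G$ [5]. In the other two cases we use the classical representations [14]

$$
\frac{I_{\nu+1}(\xi)}{\xi I_\nu(\xi)}=\sum_{i\ge1}\frac2{\xi^2+j_{\nu,i}^2},\qquad\frac{K_{\nu-1}(\xi)}{\xi K_\nu(\xi)}=\frac4{\pi^2}\int_0^\infty\frac{dk}{k\,(\xi^2+k^2)\,[J_\nu(k)^2+Y_\nu(k)^2]} .
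$$

The inverse transform of $s^{-1}\xi^2/(\xi^2+k^2)$ is $\exp(-k^2zv^{\rho-1}/\nu^2)$. In all three cases we thus find

$$
v\,n(v,z)=g_\rho(zv^{\rho-1}).
$$

Substituting this into Eq. (26), with $c=1$ and $q=1/v$, gives $F=G_\rho$.

To obtain Eq. (10), take $\lambda=\Lambda$. The convergence is uniform for $\epsilon\le z\le Z$, since the functions involved are convex. For $Z\Lambda\le t_{\rm m}\le T/2$, monotonicity gives

$$
TP(T/2|T)\le TP(t_{\rm m}|T)\le G_\rho(Z)+o(1).
$$

By Eq. (20) and Fatou's lemma, the lower limit of the left-hand side is at least $\int_0^\infty v^{-2}e^{-1/v}dv=1$. Letting $Z\to\infty$ and using the symmetry about $T/2$ proves Eq. (10).

### E. Necessary condition

Suppose now that $TP(\lambda(T)z|T)\to F(z)<\infty$ for all $z>0$. The convergence is again locally uniform, by convexity.

*Step 1: the bound (25) holds.* Let $R_T=(T/\lambda)\int_T^{2T}m$, and assume that $R_T\to\infty$ along some sequence. Fix an integer $j\ge3$. Some interval $[a,a+T/j]\subset[T,2T]$ carries at least a fraction $1/j$ of the mass of $[T,2T]$. For $y\ge a+2T/j$, Eq. (12) and convexity give

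$$
\psi_{1/\lambda}(y)\ge\frac Tj\,\psi_{1/\lambda}'(a+T/j)\ge\frac{R_T}{j^2}\,\psi_{1/\lambda}(a).
$$

Markov's inequality then gives $Q^y(a,\lambda)\ge1-e\,j^2/R_T$. By Eq. (19),

$$
\int_{a+2T/j}^{a+T}N(y,\lambda)\,dy\ge(1-o(1))\ln(j/2).
$$

On the same range $T\le y\le3T$, so Eqs. (19) and (20) give

$$
N(y,T-\lambda)\ge N(y,T)\ge\frac{Q^T(0,T)}{3T}=\frac{e^{-1}+o(1)}{3T}.
$$

Inserting both bounds into Eq. (14), we get $F(1)\ge\ln(j/2)/(3e)$ for every $j$, which is impossible. Thus $R_T$ is bounded.

We now sum over the intervals $[2^iT,2^{i+1}T]$, using Potter's bounds [15]. These state that, for $f$ regularly varying with index $\theta$ and any $\epsilon>0$, one has $f(y)/f(y')\le2\max_\pm(y/y')^{\theta\pm\epsilon}$ for large $y,y'$. Applied to $\lambda(y)/y$, they yield Eq. (25), and also

$$
\sigma_T\big((v,\infty)\big)\le Cv^{-\rho/2}\qquad\text{for }v\ge1\text{ and large }T. \tag{29}
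$$

*Step 2: every limit point is scale invariant.* By Eq. (25), any sequence $T\to\infty$ has a subsequence on which $\sigma_T$ converges to some $\sigma$. The left-hand side of Eq. (26) can also be evaluated from our hypothesis, applied to the window $cT$. Since $\lambda(T)/\lambda(cT)\to c^{\rho-1}$, we find

$$
\int_0^\infty\frac{dv}v\,e^{-c/v}\,n(v,z)=\frac1c\,F\!\left(c^{\rho-1}z\right)\qquad\text{for all }c,z>0 . \tag{30}
$$

The left-hand side is a Laplace transform in the variable $1/v$, so it determines $n$ for almost every $v$. For any $b>0$, a change of variables shows that $b\,n(bv,b^{1-\rho}z)$ also satisfies Eq. (30). The two functions therefore coincide. By Eq. (23),

$$
w(v,s)=b\,w(bv,b^{\rho-1}s)\qquad\text{for almost every }v .
$$

Equation (24) now gives $\sigma(E)=b^\rho\sigma(bE)$ for all Borel sets $E$. The measure $v^\rho\sigma(dv)$ is thus invariant under dilations, and is a multiple of $dv/v$. In other words, $\sigma$ has the form (27) for some $A\ge0$.

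*Step 3: the limit point is unique.* The computation of Section IV D gives $F(z)=G_\rho(z/A)$. Since $G_\rho$ is strictly decreasing, $F$ determines $A$. Hence $\sigma_T\to\sigma$ as $T\to\infty$. By Eq. (29) no mass escapes to infinity, so that

$$
\Lambda(T)/\lambda(T)=4\rho\,\sigma_T\big((1,\infty)\big)\to A .
$$

This completes the proof of Result 1.

### F. The domain of attraction of $G$

The "if" part of Result 2 follows from Result 1. For the converse, assume that $TP(\lambda(T)z|T)\to G(z)$. It is enough to show that $\lambda$ is slowly varying, since Result 1 then applies with $\rho=1$ and forces $A=1$. The key property is the gap in the representation

$$
G(z)=1+\frac1{2\pi}\int_1^\infty dk\,\frac{\sqrt{k-1}}k\,e^{-kz}, \tag{31}
$$

which follows from the branch cut of its Laplace transform.

First, put $t=\lambda(T)z$ and $\theta=2t/T\to0$. Equation (18) and the Cauchy–Schwarz inequality give $T\Phi(t,T/2)\le(4/\theta)^{1/2}$. Monotonicity and log-convexity of $\Phi$ in its second argument then yield

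$$
T\Phi(t,T)\le TP(t|T)\le[T\Phi(t,T)]^{1-\theta}\,(4/\theta)^{\theta/2}.
$$

Hence

$$
T\Phi(\lambda(T)z,T)\to G(z), \tag{32}
$$

locally uniformly in $z$.

Next, set $L=2^{n_0+1}$ and consider any sequence $T_i\to\infty$ such that

$$
\lambda(T_i)\le L\,\lambda(2T_i). \tag{33}
$$

We claim that

$$
\lambda(cT_i)/\lambda(2T_i)\to1\qquad\text{uniformly for }2\le c\le4 . \tag{34}
$$

To prove this, define $B_i(z,c)=T_i\,\Phi(\lambda(2T_i)z,cT_i)$. These functions are double Laplace transforms of positive measures. By Eqs. (32) and (33), they are bounded for $c\ge1$ at each fixed $z>0$. Every subsequence thus has a further subsequence converging locally uniformly, for $z>0$ and $c>1$, to

$$
B(z,c)=\iint e^{-kz-qc}\,\Pi(dk,dq),\qquad\Pi\ge0 .
$$

Equation (32) gives $B(z,2)=G(z)/2$.

Let $c_i\to c>1$, and let $r\in[0,\infty]$ be a limit point of $\lambda(2T_i)/\lambda(c_iT_i)$. By Eq. (32) and monotonicity in $z$, there are three possibilities:

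- If $r=0$, then $B(z,c)=\infty$, which is excluded.
- If $r=\infty$, then $B(z,c)\le1/c$ for all $z$.
- Otherwise, $B(z,c)=G(rz)/c$.

For $1<c\le2$ we have $B(z,c)\ge G(z)/2$, which is unbounded in $z$. Only the third case is then possible.

Now, the $k$-marginal of $e^{-qc}\,\Pi$ has the same null sets for all $c>1$. By Eq. (31), its support is $\{0\}\cup[r,\infty)$ at the value $c$, and $\{0\}\cup[1,\infty)$ at the value $2$. Hence $r=1$, and $B(z,c)=G(z)/c$ for $1<c\le2$. By analyticity in $c$, this holds for all $c>1$. The three cases then force $r=1$ for every $c>1$, which proves Eq. (34).

Finally, the inequality $\lambda(T)\le L\lambda(2T)$ holds for arbitrarily large $T$, since otherwise $\lambda$ would eventually fall below $T^{-n_0}$. By Eq. (34), if it holds at a sufficiently large $T$, then it also holds at $2T$. Thus Eq. (33) is satisfied along some sequence $T_i=2^iT_*$. The intervals $[2T_i,4T_i]$ cover all large times, so Eq. (34) shows that $\lambda$ is slowly varying. This proves Result 2.

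## V. Examples

We take $V$ even for simplicity, and write $x_T$ for the solution of $y(x_T)=T$.

### A. The logarithmic potential

Let $V(x)=\alpha\ln x+\text{const}+o(1)$ for large $x$. Then $P_{\rm st}(x)\sim c_0x^{-\beta}$, with $\beta=\alpha/D>1$, and

$$
y\sim\frac{x^{\beta+1}}{(\beta+1)c_0D},\qquad\mu\sim\frac{c_0\,x^{1-\beta}}{\beta-1}.
$$

It follows that

$$
\rho=\frac{\beta-1}{\beta+1},\qquad\nu=\frac{\beta+1}2,\qquad\Lambda(T)\sim\frac{x_T^2}{D\nu^2},\qquad x_T\sim[(\beta+1)c_0DT]^{1/(\beta+1)}.
$$

For $t_{\rm m}$ of order $x_T^2/D$, Result 1 gives

$$
P(t_{\rm m}|T)\sim\frac1T\left[1+\frac1\nu\sum_{i\ge1}\int_0^\infty dq\,\exp\!\left(-q-j_{\nu,i}^2\,q^{1/\nu}\,\frac{Dt_{\rm m}}{x_T^2}\right)\right]. \tag{35}
$$

The question raised in Ref. [5] therefore has a negative answer: Eq. (1) does not hold in a logarithmic potential. The edge function depends continuously on $\alpha/D$ and approaches the bulk value as $z^{-(1+\alpha/D)/2}$. Physically, the maximum $M\approx x_Tq^{-1/(\beta+1)}$ remains random on the scale of $x_T$, and the particle travels a distance comparable to $M$ during the edge time. One can then neither freeze $M$ nor linearize $V$.

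### B. Power-law potentials

If $V'(x)\sim\alpha p\,x^{p-1}$ with $p>0$, l'Hôpital's rule gives

$$
y\sim\frac1{P_{\rm st}V'},\qquad\mu\sim\frac{DP_{\rm st}}{V'},\qquad\ln y\sim\frac{\alpha x^p}D .
$$

Hence $4T\mu(T)\sim4D/V'(x_T)^2$, which is asymptotic to the slowly varying function in Eq. (2). This proves the prediction of Refs. [4,5] for every $p>0$. The two sides of the potential may also have different parameters $\alpha$ and $p$, since then $\mu_-(y)=y^{-1+o(1)}$ and $(L_1)$ holds.

The condition $V(x)\sim\alpha|x|^p$ alone is not enough. Take $V(x)=\alpha x+\phi(x)$ for $x>0$, with $\phi$ periodic, Lipschitz and nonconstant. Extend $U=(\alpha x+\phi)/D$ to the whole line and define

$$
E_+(x)=\int_{-\infty}^xe^{U},\qquad E_-(x)=\int_x^\infty e^{-U}.
$$

Then $Dy\mu(y)\sim E_+E_-$, which is periodic in $x$. A shift by one period multiplies $y$ asymptotically by a fixed factor. Therefore $y\mu(y)$ can be slowly varying only if $E_+E_-$ is constant.

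In that case $e^U/E_+=e^{-U}/E_-$, and so $(E_+'/E_+)^2=1/(E_+E_-)$ is constant. Then $E_+$ is an exponential and $\phi$ is constant, contrary to our assumption. By Result 2, no admissible width leads to Eq. (1), however small the amplitude of $\phi$.

### C. Repulsive walls

The classes $\rho>1$ require a finite right endpoint. Indeed $dx=\sqrt{Dm}\,dy$, and $\int_\ell^{2\ell}\sqrt m\,dy\le\sqrt{\ell\mu(\ell)}$ is summable over dyadic $\ell$ when $\rho>1$.

All these classes occur. Suppose that $P_{\rm st}(x)\sim c_0(x_+-x)^\beta$ with $\beta>1$. Then $y$ and $\mu$ behave as $(x_+-x)^{1-\beta}$ and $(x_+-x)^{1+\beta}$, so that $\rho=(\beta+1)/(\beta-1)$.

For instance, Brownian motion conditioned to stay forever in an interval has $\beta=2$, and hence $\rho=3$. Its edges have width proportional to $T^{-2}$, and Eqs. (6) and (7) reduce to

$$
G_3(z)=1+\frac1{2\sqrt{\pi z}} .
$$

## VI. Conclusions

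We have classified the edge behaviors of the time of the maximum for a Brownian particle at equilibrium. A single exponent $\rho$, read off from the equilibrium tail in the natural coordinate, fixes the shape of the edges, and their width is $4\rho T\mu(T)$. The function $G$ of Refs. [4,5] is the member $\rho=1$ of this family, and we have determined its domain of attraction. Logarithmic potentials realize all $\rho<1$, and logarithmic walls all $\rho>1$. Since the proofs only use the generator $m^{-1}\partial_y^2$, they also apply to a position-dependent diffusion coefficient.

Some questions remain. We have not treated widths of index $1$, which correspond to marginal confinement, $V(x)\approx D\ln x$. For limits other than $G$ we assumed that the width is regularly varying, and it would be interesting to know whether this is automatic. It is also natural to ask whether a similar classification holds for nonequilibrium steady states, such as those produced by resetting.

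## Appendix A: Contribution of atypical maxima

We work under the assumptions of Section IV C, with $t_1=\lambda(T)z$ and $t_2=cT-t_1$. For a set of levels $E$, the Cauchy–Schwarz inequality gives

$$
\mathcal J(E)\equiv T\int_EN(y,t_1)N(y,t_2)\,dy\le T\left[\int_EN(y,t_1)^2dy\right]^{1/2}\left[\int_EN(y,t_2)^2dy\right]^{1/2}. \tag{A1}
$$

Below, $C$ and $\gamma$ denote positive constants independent of $T$ and $\delta$.

**High maxima.** By Eq. (25), $\limsup_TT\mu(T/2\delta)/t_1\le C\delta^\rho$, while $T\mu(T/2\delta)/t_2\to0$. Equations (17) and (A1) then give

$$
\limsup_{T\to\infty}\mathcal J\big((T/\delta,\infty)\big)\le C\,(\delta+\delta^\rho)^{1/2}\,\delta^{1/2},
$$

which vanishes as $\delta\to0$.

**A bound on the survival probability.** We follow the method of weak Poincaré inequalities [16]. Let $\ell,R>0$. For a function with $f(\ell)=0$, Hardy's inequality [17] states that

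$$
\int_{-R}^\ell f^2m\le4\sup_{-R<a<\ell}\left[(\ell-a)\int_{-R}^am\right]\int_{-R}^\ell f'^2 .
$$

The prefactor is at most $\mathcal B=4\left[\ell+\sup_{0\le r\le R}r\mu_-(r)\right]$.

Take $f=Q^\ell(\cdot,t/2)$, which lies between $0$ and $1$. By self-adjointness, $S(\ell,t)=\int f^2m$ and $\partial_tS=-\int f'^2$. Therefore $\partial_tS\le-[S-\mu_-(R)]/\mathcal B$, which integrates to

$$
S(\ell,t)\le e^{-t/\mathcal B}+\mu_-(R). \tag{A2}
$$

If $V$ is even, Eq. (25) gives $\mu_-(y)=O(y^{-\kappa})$ for every $\kappa<\rho$. In both cases of $(L_\rho)$ we may thus assume this bound for some $\kappa$ with $\rho/(1+\rho)<\kappa<1$.

Choose $\zeta>0$ so small that $b=(1-\zeta)\kappa/(1-\kappa)$ exceeds both $\rho$ and $\zeta(1+\rho)$. With $R=T^{(1-\zeta)/(1-\kappa)}$, we have $\mathcal B\le C\ell$ for $\ell\ge T^{1-\zeta}$. Equation (A2) becomes

$$
S(\ell,t_2)\le e^{-\gamma T/\ell}+CT^{-b}\qquad\text{for }\ell\ge T^{1-\zeta}. \tag{A3}
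$$

**Very low maxima.** Equations (18), (A1) and (A3) give

$$
\mathcal J\big((-\infty,T^{1-\zeta})\big)\le C\left[\frac T\lambda\,S(T^{1-\zeta},t_2)\right]^{1/2}\le T^{(\rho-b)/2+o(1)}\to0 .
$$

**Moderately low maxima.** Cover $[T^{1-\zeta},\delta T]$ by the intervals $[\ell,2\ell]$ with $\ell=2^{-i}\delta T$, $i\ge1$ and $2\ell>T^{1-\zeta}$. Equation (25) and Potter's bounds give $T\mu(\ell/2)/\lambda(T)\le C(T/\ell)^{1+\rho}$.

We use Eq. (17) for the first factor in Eq. (A1), and Eqs. (18) and (A3) for the second. This gives

$$
\mathcal J\big([\ell,2\ell]\big)\le C\,(T/\ell)^{(1+\rho)/2}\left[e^{-\gamma T/(4\ell)}+T^{-b/2}\right].
$$

Summed over $i$, the first term is at most

$$
C\sum_{i\ge1}(2^i/\delta)^{(1+\rho)/2}e^{-\gamma2^i/(4\delta)},
$$

which vanishes as $\delta\to0$. The second term sums to at most $CT^{[\zeta(1+\rho)-b]/2}$, which vanishes as $T\to\infty$. This completes the proof of Eq. (26).

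## Appendix B: Asymptotic behaviors of $G_\rho$

**The classes are distinct.** For $\rho\ne1$, the large-argument expansions of $I_\nu$ and $K_\nu$ in Eq. (28) show that $vw-\xi/(2\nu)$ is bounded and tends to $(1+\rho)/4$ as $\xi\to\infty$. Averaging over $q=1/v$ with the weight $e^{-q}$, we obtain

$$
s\int_0^\infty dz\,e^{-sz}G_\rho(z)=\frac12\,\Gamma\!\left(\frac{1+\rho}2\right)\sqrt s+\frac{1+\rho}4+o(1)\qquad(s\to\infty).
$$

This also holds for $\rho=1$. In particular, $G_\rho$ diverges as $z^{-1/2}$ at the origin. The constant term is unchanged by a rescaling of $z$, so different values of $\rho$ give different shapes.

**Large $z$, $\rho<1$.** The integral $\int_0^\infty dq\,e^{-q-xq^{1/\nu}}$ is bounded by $\Gamma(\nu+1)x^{-\nu}$ and is asymptotic to it for large $x$. Since $\nu>1$, the series $\sum_ij_{\nu,i}^{-2\nu}$ converges. Summing term by term gives the first line of Eq. (8).

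**Large $z$, $\rho>1$.** For small $k$, one has $J_\nu^2+Y_\nu^2\sim[\Gamma(\nu)/\pi]^2(2/k)^{2\nu}$. Hence

$$
g_\rho(z)-1\sim\frac{(\nu/2)^{2\nu}}{\Gamma(\nu+1)}\,z^{-\nu}.
$$

Moreover, $1/(J_\nu^2+Y_\nu^2)\le Ck^{2\nu}$ for all $k$ if $\nu\ge1/2$. If $\nu<1/2$, an additional term $Ck$ is needed, whose contribution to $G_\rho$ is $O(z^{-1/2})$ and thus subleading. Dominated convergence in Eq. (6), with $\int_0^\infty qe^{-q}dq=1$, gives the second line of Eq. (8).
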